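\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Med}{\operatorname{Med}}
\newenvironment{pf}{\noindent{\bf Proof}.\quad}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\sc\Large Sparse Single-Index Prediction:\\[1mm] Leading Constant One and Optimal Remainder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Consider predicting a real response $Y$ from $\bX\in[-1,1]^p$, with the functions $f(\theta^T\bX)$ as a benchmark, where $\|\theta\|_1\le1$ and $\theta$ has at most $s$ nonzero entries. Alquier and Biau proved an oracle inequality for this problem when the model is correctly specified and the noise has exponential moments. We prove an oracle inequality with leading constant one and exponential deviations, for an arbitrary bounded regression function, an arbitrary design, and noise with bounded conditional variance. Its remainder is optimal up to a constant factor, logarithms included, for all $n$, $p$, $s$ and every smoothness $k>0$ of the link. A single estimate attains it without knowing $s$, $k$ or the confidence level. The lower bounds show that misspecification leaves the rate unchanged when $k\ge1$, and that it can increase the cost of the index by a power of $n$ when $k<1$.
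\end{abstract}

\section{Introduction}
Suppose that we observe $n$ independent copies of a pair $(\bX,Y)$ with values in $[-1,1]^p\times\mathbb R$. The quality of a predictor $g$ is measured by its risk $R(g)=\E(Y-g(\bX))^2$, which is smallest for the regression function $r(\bx)=\E[Y|\bX=\bx]$. A single-index predictor has the form
$$g(\bx)=f(\theta^T\bx),$$
where both the link $f$ and the index $\theta$ have to be learned. If $r$ has this form, $f$ has smoothness $k$ and $p$ is fixed, the univariate rate $n^{-2k/(2k+1)}$ can be reached adaptively (Ga\"iffas and Lecu\'e \cite{GL}).
\medskip

For large $p$, the cost of the index can no longer be ignored. Alquier and Biau \cite{AB} addressed this regime with a Gibbs estimate $\hat g$ that favours sparse indices. Their main result (Theorem 2.1 of the arXiv version) states that, with probability $1-\delta$,
\begin{equation}\label{AB}
R(\hat g)-R(r)\le\Xi\inf_{s,M,g}\left\{R(g)-R(r)+\frac{M\log(Cn)+s\log(pn)+\log(2/\delta)}{n}\right\}.
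\end{equation}
Here $g$ has an $s$-sparse index and a link made of $M$ dictionary functions, $C$ bounds the link, and $\Xi>1$. The function $r$ is assumed to be single-index, and the noise must satisfy Bernstein's moment condition.
\medskip

Steffen \cite{Steffen} extended (\ref{AB}) to misspecified multi-index models. His leading constant is $3$, or any number above $1$, and both logarithmic factors and the noise condition remain. The model selection bounds of Baraud and Birg\'e \cite{BB} for composite functions have no logarithm on the link, but keep one on the index and do not have leading constant one. Rakhlin, Sridharan and Tsybakov \cite{RST} obtain constant one for bounded responses under entropy conditions, and they find the optimal remainder for sparse convex aggregation, which corresponds to the known link $f(t)=t$. Their general bounds do not identify the optimal remainder for an unknown link. Lower bounds for combinations of ridge functions are given by Klusowski and Barron \cite{KB}.
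\medskip

The purpose of this article is to find the optimal form of (\ref{AB}). We make the leading constant equal to one, drop the assumption that $r$ is single-index, and ask only for a bounded conditional variance. The term $M\log(Cn)$ becomes $\min(M,n^{1/4})$, and $s\log(pn)$ is replaced by the exact cost of the index. We also treat H\"older links of any smoothness $k>0$. For them, the cost of a sufficiently sparse index is
$$\frac sn\left(\log\frac{ep}{s}+\log_+\frac{n}{s^{k+1}}\right),$$
and other regimes take over as $s$ grows. All regimes come with matching lower bounds. The results are statistical: unlike \cite{AB}, we offer no practical implementation, and our estimate need not be a single-index function.
\medskip

Several tools are borrowed. Median-of-means tournaments are due to Lugosi and Mendelson \cite{LM}, and their analysis through VC-type counting to Depersin \cite{Depersin}. Reaching constant one by combining two selected functions follows Audibert \cite{Audibert} and Mendelson \cite{Mendelson}. Random rounding of the index is Maurey's argument \cite{Pisier}. For rough links, the normalization by cell counts and the heavy and light atoms of one lower bound are adapted from distribution testing (Diakonikolas and Kane \cite{DK}).
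\medskip

Section \ref{s2} defines the estimate and states the main result, Theorem \ref{main}. Section \ref{s3} deals with optimality. The proofs are in Section \ref{s4}, and a correction step for very rough links is described and analysed in the Annex, Section \ref{s5}.

\section{Sparse single-index estimation}\label{s2}
\subsection{Notation}
The law of $\bX$ is arbitrary and unknown. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and inner product of its $L_2$ space. We work under two conditions, with known positive constants $\sigma$ and $C$.
\medskip

\noindent{\bf Assumption V.} $\operatorname{Var}(Y|\bX)\le\sigma^2$ almost surely.
\medskip

\noindent{\bf Assumption B.} $\|\bX\|_\infty\le1$ and $|r(\bX)|\le C$ almost surely.
\medskip

For integers $1\le s\le p$ and $m\ge1$, the index sets are
$$\Theta_s=\{\theta\in\mathbb R^p:\|\theta\|_1\le1,\ \|\theta\|_0\le s\},\qquad\Theta_{s,m}=\Theta_s\cap m^{-1}\mathbb Z^p.$$
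Given a set of links $\F$, we write $\F\circ\Theta=\{\bx\mapsto f(\theta^T\bx):f\in\F,\ \theta\in\Theta\}$.
\medskip

We use two scales of links. As in \cite{AB}, a dictionary is a sequence of differentiable functions $\varphi_j:[-1,1]\to[-1,1]$ with $\|\varphi_j'\|_\infty\le\ell j$. We set
$$\F_M(C)=\Big\{\sum_{j=1}^M\beta_j\varphi_j:\ \sum_{j=1}^Mj|\beta_j|\le C\Big\}.$$
Every competitor in (\ref{AB}) belongs to $\F_M(C)\circ\Theta_s$. Next, for $k>0$ and $q=\lceil k\rceil-1$, the H\"older ball $\Hk(C)$ consists of the $q$ times differentiable functions on $[-1,1]$ such that
$$\max_{0\le l\le q}\|f^{(l)}\|_\infty\le C,\qquad|f^{(q)}(u)-f^{(q)}(v)|\le2C\,|(u-v)/2|^{k-q}.$$
With this normalization, $\Hk(C)$ decreases as $k$ increases.
\medskip

It remains to define the rates. Put $\kappa=\min(k,1)$, $\log_+=\max(\log,0)$ and, for $1\le m\le p$,
$$H(m)=m\log(ep/m),\qquad a_m=\min\big(1,\sqrt{H(m)/n}\big).$$
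The cost of the link is $\rho_k=n^{-2k/\max(2k+1,\,2-k)}$, which equals $n^{-2k/(2k+1)}$ for $k\ge1/3$. The cost of the index, and its counterpart for a correctly specified model, are
\begin{align*}
\psi_k(s)&=\frac sn\log_+\frac n{s^{k+1}}+\max_{1\le m\le s}a_m\min(a_m,m^{-\kappa/2}),\\
\psi^0_k(s)&=\frac sn\log_+\frac n{s^{k+1}}+\max_{1\le m\le s}\min(a_m^2,m^{-\kappa}).
\end{align*}
Closed forms are given in Section \ref{s3}.

\subsection{Estimation procedure}\label{proc}
Dividing $Y$ by $\max(C,\sigma)$, we may assume that $C=\sigma=1$, and we then omit $C$ from the notation. We split the data into six parts of size $\lfloor n/6\rfloor$, and return zero if $n<6$. In this subsection and in the proofs of the upper bounds, $n$ denotes the size of one part. This changes the bounds by constant factors only.

\paragraph{Complexity of a class.} A polynomial family with $v\ge1$ parameters and degree $d\ge1$ is a set $\{Q_a:a\in\mathbb R^v\}$, where $Q_a(\bx)$ is a polynomial in $a$ of degree at most $d$ whose coefficients are bounded measurable functions of $\bx$. A union of $N$ such families is called an \emph{algebraic class} of degree $d$ and size $\log N+v\log(ed)$.

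Let $\G$ be a class of measurable functions with values in $[-1,1]$. Its complexity $\comp(\G)$ is the least integer $D\ge1$ with the following property. For every finite $\G_0\subset\G$, one can attach to each $g\in\G_0$ a random function $\tilde g$, having finitely many possible values, all bounded by $8$, in such a way that:
\begin{enumerate}
\item[(i)] all the values of all the $\tilde g$ lie in one algebraic class of size at most $D$;
\item[(ii)] $\tE(g-\tilde g)^2(\bx)\le D/n$ for all $\bx$;
\item[(iii)] for all $\bx_1,\dots,\bx_n$, all $w\in\mathbb R^n$ with $\|w\|_2^2\le n$ and all nonempty $T\subset\{\pm1\}^n$,
$$\E_\varepsilon\max_{g\in\G_0}\ \tE\max_{\tau\in T}\sum_{i=1}^n\varepsilon_i\tau_iw_i(g-\tilde g)(\bx_i)\le D+\log|T|.$$
\end{enumerate}
Here $\tE$ integrates over $\tilde g$, and the $\varepsilon_i$ are independent uniform signs. The complexity does not depend on the law of the data, and the choice $\tilde g=0$ shows that it is at most $n$. A union of nested classes of complexity at most $D$ again has complexity at most $D$.

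\paragraph{Selection and aggregation.} A \emph{labelled family} is a countable family of countable classes $\G_\alpha$, together with integers $D_\alpha\ge\comp(\G_\alpha)$ such that $\sum_\alpha e^{-D_\alpha}\le1$. Put $D(g)=\min\{D_\alpha:g\in\G_\alpha\}$. For a function $u$ of $(\bX,Y)$, let $\Med_Ku$ be the median of its empirical means over $K$ disjoint blocks of $\lfloor n/K\rfloor$ observations. For even $K$ we average the two central values.

Let $c_0$ and $A$ be the universal constants of Lemma \ref{mom}, and let $t_{\max}=\lfloor n/(3c_0)\rfloor$. The candidates are the functions with $D(g)\le t_{\max}$. A candidate $g$ passes level $t\in\{1,\dots,t_{\max}\}$ if, for every candidate $g'$ and with $K=c_0(D(g)+D(g')+t)$,
\begin{equation}\label{test}
\Med_K\Big[(Y-g)^2-(Y-g')^2-\frac{(g-g')^2}{48}\Big]\le\frac{Ac_0}n\big(3D(g')-D(g)+t+1\big).
\end{equation}
The \emph{selector} returns a candidate whose highest failed level is smallest, this level being $0$ if there is no failure. Ties are broken by a fixed enumeration, and the zero function is returned if there is no candidate.

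The \emph{aggregate} uses two parts of the data. We run the selector on the first part and get $\hat g_1$. We run it on the second part, with $Y$ replaced by $(4Y-\hat g_1(\bX))/3$, and get $\hat g_2$. The aggregate is $(\hat g_1+\hat g_2)/2$.

\paragraph{The estimate.} Let $\mathcal S_d$ be the set of step functions bounded by $1$ on the partition of $[-1,1]$ into $d$ equal intervals.
\begin{enumerate}
\item With parts 1 and 2, compute the aggregate $\hat g$ of the following family, each class being replaced by a countable subset that is dense for the supremum norm. For each pair $(s,D)$, take the union of those $\F_M\circ\Theta_s$ whose complexity is at most $D$, and also the union of those $\Hk\circ\Theta_s$ whose complexity is at most $D$. Give both the label $\lceil D+2\log(4sD)\rceil$. For each triple $(s,m,d)$, take $\mathcal S_d\circ\Theta_{s,m}$ with the label $\lceil d+\log|\Theta_{s,m}|+2\log(8smd)\rceil$. This label is valid because one may choose $\tilde g=g$.
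\item With parts 3 and 4, form the finite lists $\mathcal L_{s,K}$ of Section \ref{s5}. Their elements are obtained by adding to $\hat g$ a shrunken regressogram of its residuals along some direction.
\item With parts 5 and 6, compute the aggregate of $\{\hat g\}$, with label $2$, and of the lists $\mathcal L_{s,K}$, with labels $\lceil1+\log|\mathcal L_{s,K}|+2\log(4sK)\rceil$. This aggregate is our estimate $\hat r$.
\end{enumerate}
Steps 2 and 3 are needed only for links of smoothness $k\le1/2$.

\subsection{Sparsity oracle inequality}
\begin{theo}\label{main}
Let Assumptions {\bf V} and {\bf B} hold, and let $\delta\in\,]0,1[$. Each of the following inequalities holds with probability at least $1-\delta$:
\begin{align}
R(\hat r)&\le\inf_{\substack{1\le s\le p\\M\ge1}}\left\{\inf_{g\in\F_M(C)\circ\Theta_s}R(g)+\Xi\left(\frac{\min(M,n^{1/4})}n+\psi_1(s)+\frac{\log(2/\delta)}n\right)\right\},\label{oi1}\\
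R(\hat r)&\le\inf_{\substack{1\le s\le p\\k>0}}\left\{\inf_{g\in\Hk(C)\circ\Theta_s}R(g)+\Xi_k\left(\rho_k+\psi_k(s)+\frac{\log(2/\delta)}n\right)\right\}.\label{oi2}
\end{align}
The constant $\Xi$ depends only on $(C,\sigma,\ell)$, and $\Xi_k$ only on $(C,\sigma,k)$.
\end{theo}

Since $n\psi_1(s)\le s\log(ep/s)+s\log_+(n/s^2)$, inequality (\ref{oi1}) implies a bound of the form (\ref{AB}). It also stays informative without sparsity, because $\psi_1(p)$ is at most of order $\sqrt{\log(ep)/n}$. The leading constant matters as soon as $r$ is not single-index: a constant above one would multiply an approximation error that does not tend to zero.
\medskip

When the model is correct, the same estimate does better for rough links.
\begin{cor}\label{cor}
Let Assumptions {\bf V} and {\bf B} hold, and suppose that $r\in\Hk(C)\circ\Theta_s$ for some unknown $k>0$ and $s$. For $\delta\in\,]0,1[$, with probability at least $1-\delta$,
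$$\|\hat r-r\|^2\le\Xi_k'\left(n^{-\frac{2k}{2k+1}}+\psi^0_k(s)+\frac{\log(2/\delta)}n\right),$$
where $\Xi'_k$ depends only on $(C,\sigma,k)$.
\end{cor}
\begin{rem}
In the Sobolev setting of Corollary 2.1 of \cite{AB}, the approximation error of $\F_M(C)\circ\Theta_s$ is shown there to be $O(M^{-2k})$. Inequality (\ref{oi1}) therefore turns the term $(\log(Cn)/n)^{2k/(2k+1)}$ of that corollary into $n^{-2k/(2k+1)}$.
\end{rem}

\section{Optimality and rates of convergence}\label{s3}
For a class $\G$, define the minimax regret
$$V(\G)=\inf_{\bar r}\sup\Big\{\E R(\bar r)-\inf_{g\in\G}R(g)\Big\}.$$
The infimum is over all estimates based on $n$ observations, and the supremum is over all laws satisfying Assumptions {\bf V} and {\bf B}. The minimax risk $W(\G)\le V(\G)$ is defined in the same way, with the extra restriction $r\in\G$.

\begin{theo}\label{lower}
For all $k>0$, $n\ge1$ and $1\le s\le p$,
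$$V(\Hk(C)\circ\Theta_s)\asymp\rho_k+\psi_k(s),\qquad W(\Hk(C)\circ\Theta_s)\asymp n^{-\frac{2k}{2k+1}}+\psi^0_k(s),$$
where $\asymp$ means equality up to positive factors depending only on $(C,\sigma,k)$. Moreover, for all $n,p,s,M$ there is a dictionary for which
$$V(\F_M(C)\circ\Theta_s)\asymp W(\F_M(C)\circ\Theta_s)\asymp\frac{\min(M,n^{1/4})}n+\psi_1(s),$$
with factors depending only on $(C,\sigma,\ell)$.
\end{theo}

We speak of the \emph{sparse case} when $s^\kappa H(s)\le n$, and of the \emph{dense case} otherwise. Locating the maximum in the definition of $\psi_k$ gives
$$\psi_k(s)\asymp\begin{cases}
\dfrac sn\Big(\log\dfrac{ep}s+\log_+\dfrac n{s^{k+1}}\Big)&\text{sparse case},\\[3mm]
\min\Big\{1,\Big(\dfrac{\log(e+p/\sqrt n)}n\Big)^{1/2}\Big\}&\text{dense case, }k\ge1,\\[3mm]
s^{-k/2}\Big(\dfrac{s\log(ep/s)}n\Big)^{1/2}&\text{dense case, }k<1,\ H(s)\le n,\\[3mm]
\min\Big\{1,\Big(\dfrac{\log(e+p/n)}n\Big)^{k/2}\Big\}&\text{dense case, }k<1,\ H(s)>n.
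\end{cases}$$
In the sparse case $\psi^0_k(s)=\psi_k(s)$, while in the dense case
$$\psi_k^0(s)\asymp\min\Big\{1,\big(n^{-1}\log(e+pn^{-1/(1+\kappa)})\big)^{\kappa/(1+\kappa)}\Big\}.$$

Two features are worth noting. First, the factor $\log n$ in the index term of (\ref{AB}) cannot always be removed, but it disappears once $s\ge n^{1/(k+1)}$. Second, $k=1$ is the exact threshold for misspecification to be free in all dimensions. For $k\ge1$, the quantities $V$ and $W$ have the same order. For $k<1$ and, say, $s=p=n$, we have $V\asymp n^{-k/2}$ whereas $W\asymp n^{-k/(k+1)}$.
\medskip

The term $\rho_k$ is a univariate quantity, and no novelty is claimed for its value taken alone. We derive it in full because Theorem \ref{main} needs it with an unknown index, adaptively and with exponential deviations.

\section{Proofs}\label{s4}
\subsection{Preliminary results}
The letter $c$ denotes positive constants that may change from line to line. They may depend on $k$ or $\ell$ when the corresponding links are involved, and on the parameter $b_0$ in Subsection \ref{tech}. They are otherwise universal.

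The function $H(m)$ is increasing and $H(m)/m$ is decreasing. We have $\psi^0_k\le\psi_k$, and $H(s)\le n\psi^0_k(s)$ in the sparse case. In the dense case, let $m_*\le s$ be the least $m$ with $m^\kappa H(m)>n$. If $m_*=1$, both maxima in the definitions of $\psi_k$ and $\psi_k^0$ equal $1$ and all our upper bounds are trivial. We exclude this case when proving them. Then $\log s\le H(1)\le n\psi^0_k(s)$ and, in the dense case,
\begin{equation}\label{dense}
m_*^{-\kappa}<H(m_*)/n\le2a_{m_*-1}^2\le2\psi_k^0(s).
\end{equation}
If $k\ge1$ and $m\ge m_*\ge2$, then $a_mm^{-1/2}\le\sqrt{H(m_*)/(nm_*)}\le2a_{m_*-1}^2$. The other terms of the two maxima coincide. Hence, in all cases,
\begin{equation}\label{same}
\psi_k(s)\le2\psi^0_k(s)\qquad(k\ge1).
\end{equation}

The first lemma is Warren's theorem \cite{Warren}, in the form given by Goldberg and Jerrum \cite{GJ}. The second is Maurey's rounding.
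\begin{lem}\label{warren}
If $K\ge v$, then $K$ real polynomials of degree at most $d$ in $v$ variables produce at most $(8edK/v)^v$ sign vectors in $\{-1,0,1\}^K$.
\end{lem}
\begin{lem}\label{maurey}
For $\theta\in\Theta_s$ and $m\ge1$, there is a random $\tilde\theta\in\Theta_{s,m}$ with mean $\theta$ such that $\tE|(\tilde\theta-\theta)^T\bx|^2\le1/m$ and $\tE|(\tilde\theta-\theta)^T\bx|^{2k}\le cm^{-k}$ for all $\bx\in[-1,1]^p$. Furthermore,
$$\log|\Theta_{s,m}|\le3H(m)\ \text{ if }m\le s,\qquad\log|\Theta_{s,m}|\le4H(s)+s\log(m/s)\ \text{ if }m\ge s.$$
\end{lem}
\begin{pf}
Average $m$ independent vectors, each equal to $\operatorname{sign}(\theta_j)$ times the $j$-th basis vector with probability $|\theta_j|$, and to zero with the remaining probability. The variance bound is immediate, and Hoeffding's inequality gives the other moments. The $\ell_1$-ball of radius $m$ in $\mathbb Z^q$ has at most $2^{\min(m,q)}\binom{m+q}m$ points. Use this with $q=p$ if $m\le s$, and with $q=s$ on each of the $\binom ps$ supports otherwise.
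\end{pf}

\begin{lem}\label{mom}
There are universal constants $c_0\in\mathbb N$ and $A>0$ for which the following holds. Suppose that $\E[Y^2|\bX]\le9$. Fix $g_0$ with $|g_0|\le1$, a number $\lambda\in[0,2]$, a countable class $\G$ and an integer $K$ with $c_0\comp(\G)\le K\le n$. Put
$$U_g=2(Y-g_0)(g-g_0)-\lambda(g-g_0)^2.$$
Then, with probability at least $1-e^{-K/c_0}$, all $g\in\G$ satisfy
$$\Med_KU_g\le\E U_g+\|g-g_0\|^2/48+AK/n.$$
\end{lem}
\begin{pf}
By monotone convergence we may take $\G$ finite. Let $D=\comp(\G)$ and $b=\lfloor n/K\rfloor\ge n/(2K)$. Write $P_j$ for the empirical mean on block $j$ and $P$ for the expectation. Set $\xi=Y-g_0$, $h=g-g_0$, $\tilde h=\tilde g-g_0$, $u=g-\tilde g$ and $\zeta=1/480$. We have $|h^2-\tilde h^2|\le\zeta\tilde h^2+2u^2/\zeta$. With $\tilde U=2\xi\tilde h-\lambda(1-\zeta)\tilde h^2$, this gives
$$(P_j-P)U_g\le(P_j-P)\tilde U+4\zeta\|\tilde h\|^2+2|(P_j-P)\xi u|+\frac4\zeta(P_j+P)u^2.$$
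Say that block $j$ is bad for $\tilde g$ if $(P_j-P)\tilde U>\zeta\|\tilde h\|^2+A_1/b$, where $A_1$ will be chosen large. Since $\|\tilde h\|^2\le2\|h\|^2+2\|u\|^2$, a block that is not bad satisfies
$$(P_j-P)U_g\le\frac{\|h\|^2}{48}+\frac{A_1}b+Z_j,\qquad Z_j=2|(P_j-P)\xi u|+\frac5\zeta(P_j+P)u^2.$$
Let $I(g)$ be the number of blocks with $(P_j-P)U_g>\|h\|^2/48+2A_1/b$. Averaging over $\tilde g$, we get
\begin{equation}\label{count}
\max_gI(g)\le\max_{\tilde g}\#\{j\text{ bad for }\tilde g\}+\frac b{A_1}\max_g\tE\sum_jZ_j.
\end{equation}

We begin with the first term. As $|\tilde h|\le9$ and $\E[\xi^2|\bX]\le16$, the variance of $\tilde U$ is at most $c\|\tilde h\|^2$. By Chebyshev's inequality, a block is bad for a given value of $\tilde g$ with probability at most $c/(\zeta A_1)\le1/20$. Within a polynomial family of degree $d$, being bad is the positivity of a polynomial of degree at most $2d$ in the parameters. By (i) and Lemma \ref{warren}, for any data, the logarithm of the number of possible sets of bad blocks is at most
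$$\log N+v\log(16edK/v)\le D\log(16eK/D).$$
Symmetrization and the maximal inequality for finitely many Rademacher sums bound the expectation of the first term of (\ref{count}) by $K/20+2\sqrt{2KD\log(16eK/D)}$. This is at most $K/10$ if $c_0$ is large.

For the second term, (ii) gives $b\sum_j(P_j+P)\tE u^2\le2D$. Next, symmetrize and apply (iii) conditionally on the data. We take $w_i$ proportional to $\xi_i$ on the blocks and zero elsewhere, and let $T$ consist of $2^K$ vectors realizing all blockwise constant signs. This yields
$$\E\max_g\tE\sum_jb\,|(P_j-P)\xi u|\le2(D+K)\,\E\Big(\frac1n\sum_i\xi_i^2\Big)^{1/2}\le16K.$$
So the second term of (\ref{count}) has expectation at most $K/10$ if $A_1$ is large.

Changing one block changes $\max_gI(g)$ by at most one. By the bounded differences inequality, $\max_gI(g)<K/2$ with probability at least $1-e^{-0.18K}$. Take $A=4A_1$ and $c_0\ge6$.
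\end{pf}

\begin{lem}\label{agg}
Let $\hat g$ be the aggregate of a labelled family. Fix $\alpha$, a function $g$ in the uniform closure of $\G_\alpha$, and $t\ge1$. With probability at least $1-e^{-t}$,
$$R(\hat g)+\|\hat g-g\|^2/24\le R(g)+c(D_\alpha+t)/n.$$
\end{lem}
\begin{pf}
Approximating $g$ within $1/n$, we may assume that $g\in\G_\alpha$. Let $t_1=\lceil t+3\rceil$. We claim that, whenever $\E[Y^2|\bX]\le9$, the selector satisfies
\begin{equation}\label{sel}
R(\hat g_1)\le R(g)+\|\hat g_1-g\|^2/24+\eta,\qquad\eta=c(D_\alpha+t)/n,
\end{equation}
with probability at least $1-4e^{-t_1}$. Differences of risks are at most $16$, so we may suppose that $D(g)$ and $t_1$ are at most $t_{\max}$.

Put $a=Ac_0/n$, and let $g^*$ minimize $R+2aD(\cdot)$ over the candidates, up to an error $a$. For each level $u\in[t_1,t_{\max}]$ and each $\beta$, apply Lemma \ref{mom} to the candidates $g'\in\G_\beta$ with $D(g')=D_\beta$, taking $K=c_0(D(g_0)+D_\beta+u)$. Do this once with $(g_0,\lambda)=(g^*,49/48)$ and once with $(g_0,\lambda)=(g,47/48)$. The total probability of failure is at most $2\sum_\beta\sum_{u\ge t_1}e^{-D_\beta-u}\le4e^{-t_1}$.

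By the first application, the left side of (\ref{test}) for the pair $(g^*,g')$ at level $u$ is at most
$$R(g^*)-R(g')+a(D(g^*)+D(g')+u)\le a(3D(g')-D(g^*)+u+1).$$
Thus $g^*$ passes all levels from $t_1$ on, and so does $\hat g_1$. For the pair $(\hat g_1,g)$, the function in (\ref{test}) is $-U_{\hat g_1}$, with $U$ as in the second application. At level $t_1$ we obtain
$$R(\hat g_1)-R(g)-\frac{\|\hat g_1-g\|^2}{24}-a(D(\hat g_1)+D(g)+t_1)\le a(3D(g)-D(\hat g_1)+t_1+1).$$
The terms in $D(\hat g_1)$ cancel, which proves (\ref{sel}).

The response $Y'=(4Y-\hat g_1)/3$ also satisfies $\E[Y'^2|\bX]\le9$. Moreover, $\frac34\E(Y'-h)^2$ differs from $R(h)-\frac14\|h-\hat g_1\|^2$ by a quantity free of $h$. Let $x=\|\hat g_1-g\|^2$, $y=\|\hat g_2-g\|^2$ and $z=\|\hat g_1-\hat g_2\|^2$. Using (\ref{sel}) twice, we have with probability at least $1-e^{-t}$
$$R(\hat g_1)\le R(g)+\frac x{24}+\eta,\qquad R(\hat g_2)-\frac z4\le R(g)-\frac x4+\frac y{24}+\eta.$$
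Consequently,
$$R(\hat g)=\frac{R(\hat g_1)+R(\hat g_2)}2-\frac z4\le R(g)+\eta+\frac{x+y}{48}-\frac{x+z}8.$$
To finish, note that $x+z\ge(x+y)/3$ and $x+y\ge2\|\hat g-g\|^2$.
\end{pf}

\begin{lem}\label{cx}
We have $\comp(\F_M\circ\Theta_s)\le c(L+n\psi_1(s))$ with $L=\min(M,n^{1/4})$. We also have $\comp(\Hk\circ\Theta_s)\le c(L+n\psi_k(s))$, where $L=n^{1/(2k+1)}$ if $k>1/2$, and $L=n^{1-k}\log(en)$ if $k\le1/2$.
\end{lem}
\begin{pf}
We use the technical Lemmas \ref{approx}--\ref{contr}. For $\F_M$, whose elements are $\ell$-Lipschitz, we set $k=1$. In the dense case with $k\ge1$, Lemma \ref{contr} with $m=m_*$ and (\ref{dense}) give the result.

In the other cases, let $D=\lceil L+2n\psi_k(s)\rceil$, which we may assume to be at most $n$. For each $i\ge0$ with $D_i=2^iD\le n$, put
$$m_i=\begin{cases}\lceil s\exp(2D_i/(ks))\rceil&\text{if }D_i\ge H(s),\\ \max\{m\le s:H(m)\le D_i\}&\text{otherwise}.\end{cases}$$
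The second alternative occurs only in the dense case with $k<1$, and then $m_i\ge m_*$ by (\ref{dense}). Lemma \ref{approx} with $(D_i,m_i)$, together with Lemma \ref{maurey}, provides approximations of size at most $cD_i$. By Lemma \ref{chain}, it suffices to show that their errors $\eta_i$ satisfy $\sum_i\eta_i\sqrt{D_i/n}\le cD/n$.

\paragraph{Control of the link.} For $\Hk$, the contribution is $cn^{-1/2}\sum_iD_i^{1/2-k}$. It is at most $cn^{-1/2}D^{1/2-k}$ if $k>1/2$, and at most $cn^{-k}\log(en)$ otherwise. For $\F_M$, it vanishes if $M\le n^{1/4}$, and is at most $cn^{-1/2}D^{-1}$ otherwise. In each case the choice of $L$ makes it at most $cD/n$.

\paragraph{Control of the index.} Since $D\ge s\log_+(n/s^{k+1})$, the indices with $D_i\ge H(s)$, if there are any, contribute at most
$$c\sum_is^{-k/2}e^{-D_i/s}\sqrt{\frac{D_i}n}\le c\sqrt{\frac sn}\,s^{-k/2}e^{-D/(2s)}\le c\sqrt{\frac sn}\min\Big(\sqrt{\frac sn},s^{-k/2}\Big)\le c\psi_k(s).$$
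Along the other indices, $D_i\le2H(m_i)$ and $m_i$ at least doubles at each step, because $H(m)/m$ decreases. Let $\bar m$ be the last of these $m_i$. Using $k<1$ and $\log(ep/m_i)\le\log(ep/\bar m)(1+\log(\bar m/m_i))$, we get
$$\sum_im_i^{-k/2}\sqrt{H(m_i)/n}\le c\,\bar m^{-k/2}\sqrt{H(\bar m)/n}\le c\psi_k(s).$$
The last inequality holds because $\bar m\ge m_*$ and $H(\bar m)\le n$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}
The right sides of (\ref{oi1}) and (\ref{oi2}) are deterministic. It is thus enough to prove the bound for one fixed competitor $F(\bx)=f(\theta^T\bx)$, then to choose $F$ within $1/n$ of the infimum and enlarge the constants. Put $t=\log(4/\delta)$.

Apply Lemma \ref{agg} to Step 1, and conditionally to Step 3. For any $g$ in a class of Step 1 with label $D_\alpha$, we obtain with probability at least $1-2e^{-t}$
\begin{equation}\label{base}
R(\hat r)\le R(g)+c(D_\alpha+t)/n.
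\end{equation}
Together with Lemma \ref{cx} and $\log s\le n\psi_k(s)$, this proves (\ref{oi1}). It also proves (\ref{oi2}) when $k>1/2$, and when $k\le1/2$ and $\psi_k(s)\ge n^{-k}\log(en)$.
\medskip

From now on, $k\le1/2$ and $\psi_k(s)<n^{-k}\log(en)$. We may assume that $n$ exceeds a constant depending on $k$. In the dense case, (\ref{dense}) would give $2\psi_k(s)\ge\max(m_*/n,m_*^{-k})\ge n^{-k/(k+1)}$, which is impossible for large $n$. So we are in the sparse case, and $s\le n\psi_k(s)\le n^{1-k}\log(en)$. It follows that $n/s^{k+1}\ge n^{k^2}/\log^2(en)$, whence
\begin{equation}\label{cheap}
s\log(epn)\le cn\psi_k(s).
\end{equation}

\paragraph{Discretization.} Write $\rho=\rho_k$, and let $K$ be the least power of two with $K\ge n\rho+t$. If $K>n/8$ the claim is trivial, so let $K\le n/8$. By (\ref{cheap}), our task is to prove that $R(\hat r)\le R(F)+c\eta$, where $\eta=(K+s\log(epn))/n$.

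Lemma \ref{maurey} yields a deterministic $\theta_0\in\Theta_{s,n^4}$ with $\|F-f(\theta_0^T\cdot)\|\le cn^{-2k}\le c\rho$. Let $f_d\in\mathcal S_d$ agree with $f$ at the midpoints of its intervals, so that $\|f-f_d\|_\infty\le2d^{-k}$, and put $F_d=f_d(\theta_0^T\cdot)$. Let $\bar d\le2n^2$ be the least power of two with $\bar d\ge\max(K,\rho^{-1/k})$. Then $R(F_{\bar d})\le R(F)+c\rho$.

The function $\Delta=F_{\bar d}-F_K$ satisfies $\|\Delta\|^2\le16K^{-2k}\le16\rho$, and
\begin{align*}
R(F_K)&\le R(F_{\bar d})+2\langle r-F_K,\Delta\rangle\\
&\le R(F_{\bar d})+2\langle r-\hat g,\Delta\rangle+\|\hat g-F_K\|^2/24+24\|\Delta\|^2.
\end{align*}
Lemma \ref{agg}, applied to $F_K\in\mathcal S_K\circ\Theta_{s,n^4}$, therefore gives with probability at least $1-e^{-t}$
\begin{equation}\label{coarse}
R(\hat g)-2\langle r-\hat g,\Delta\rangle\le R(F)+c\eta.
\end{equation}
If $\bar d=K$, then $\Delta=0$ and Lemma \ref{agg} for Step 3 ends the proof.

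\paragraph{Choice of one scale.} Otherwise, write $\Delta=\sum_d\Delta_d$, where $d$ runs over the powers of two in $]K,\bar d]$ and $\Delta_d=F_d-F_{d/2}$. We have $|\Delta_d|\le6d^{-k}$. Set
\begin{equation}\label{Gamma}
\Gamma_d=(K/n)^{3/4}\min\{(n/d)^{1/4},(n/d)^{1/2}\},\qquad\Omega=\sum_d6d^{-k}/\Gamma_d.
\end{equation}
We check that $\Omega\le c$, starting with the terms $d\le n$. If $k>1/4$, they decrease geometrically, and their sum is at most $c\rho^{-1/2}(n\rho)^{-k}\le c$. If $k\le1/4$, there are at most $\log_2n$ of them, and each is at most $6\rho^{-3/4}n^{-k}\le6n^{-k/7}$.

Terms with $d>n$ have $d<2\rho^{-1/k}$. They increase geometrically if $k<1/2$, and there is at most one if $k=1/2$. Their sum is thus at most $c(n\rho^{(2-k)/(2k)})^{-1/2}\le c$.

Now $\Delta$ is a convex combination of the functions $\Delta_d/\omega_d$, with weights $\omega_d=6d^{-k}/(\Omega\Gamma_d)$. So there is a scale $d$, depending on the data only through $\hat g$, such that
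$$\langle r-\hat g,\Delta_d/\omega_d\rangle\ge\langle r-\hat g,\Delta\rangle,\qquad|\Delta_d/\omega_d|\le\Omega\Gamma_d.$$
Apply Lemma \ref{corr}, conditionally on $\hat g$, to this scale and the direction $\theta_0$. By (\ref{coarse}), with probability at least $1-3e^{-t}$ some element of $\mathcal L_{s,K}$ has risk at most $R(F)+c\eta$. The label of this list is at most $cn\eta$ by (\ref{list}). Lemma \ref{agg}, applied conditionally to Step 3, completes the proof.\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor}}
Recall that $R(g)-R(r)=\|g-r\|^2$. For $k\ge1$, use (\ref{oi2}) and (\ref{same}). For $k<1$, Lemma \ref{maurey} shows that $\mathcal S_d\circ\Theta_{s,m}$ contains a function $g$ with $\|g-r\|^2\le c(d^{-2k}+m^{-k})$. The label of this class is at most $c(d+\log|\Theta_{s,m}|)$, since $|\Theta_{s,m}|\ge\max(s,m)$.

Take $d=\lceil n^{1/(2k+1)}\rceil$. Take $m=m_*$ in the dense case, and $m=\lceil\max(s,(n/s)^{1/k})\rceil$ in the sparse case. By (\ref{dense}) and Lemma \ref{maurey}, $m^{-k}+n^{-1}\log|\Theta_{s,m}|\le c\psi^0_k(s)$ in both cases. Now use (\ref{base}).\hfill$\blacksquare$

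\subsection{Proof of Theorem \ref{lower}}
The upper bounds follow by integrating Theorem \ref{main} and Corollary \ref{cor} over $\delta$. For the lower bounds, division by $\min(C,\sigma)$ reduces the problem to $C=\sigma=1$. It suffices to obtain each term separately, and we may use a different dictionary for each. We take $\ell=\pi$; for smaller $\ell$, multiply the dictionaries and the regression functions by $\ell/\pi$.

Throughout, $Y\in\{\pm1\}$, and $\mathbf P_\mu$ is the law of the sample when $r=\mu$. Its density with respect to $\mathbf P_0$ is $\Lambda_\mu=\prod_i(1+Y_i\mu(\bX_i))$. Hence
\begin{equation}\label{lr}
\E_0\Lambda_\mu\Lambda_{\mu'}=(1+\langle\mu,\mu'\rangle)^n,
\end{equation}
and the Kullback--Leibler divergence of $\mathbf P_\mu$ from $\mathbf P_0$ is at most $n\|\mu\|^2$. Suppose that $\G$ contains $N\ge2$ functions with $\|\mu\|^2\le\log N/(10n)$ and mutual distances at least $a$. Then Fano's inequality, or Pinsker's if $N=2$, gives (see \cite[Chapter 2]{Tsybakov})
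\begin{equation}\label{fano}
W(\G)\ge a^2/16.
\end{equation}

\paragraph{The classical link term.} Let the first coordinate of $\bX$ be uniform on $[-1,1]$, and use it as the index. There are at least $e^{J/8}$ vectors in $\{\pm1\}^J$ at mutual Hamming distance at least $J/4$. For $\Hk$, use them as the signs of $J=\lceil n^{1/(2k+1)}\rceil$ disjoint smooth bumps of width $2/J$ and height $cJ^{-k}$. For $\F_M$, take $\varphi_j(t)=\cos(\pi jt)$, $J=\lfloor\min(M,n^{1/4})\rfloor$ and $\beta_j=\pm(80n)^{-1/2}$ for $j\le J$. In both cases (\ref{fano}) gives $W\ge cJ/n$. In particular, $W\ge c/n$.

\paragraph{The term $(s/n)\log_+(n/s^{k+1})$.} Let $B=(n/s^{k+1})^{1/(2k+1)}$. The term vanishes if $B\le1$. If $1<B<3600$, it is at most $cs/n\le c\min(a_s^2,s^{-\kappa})$, which is treated below. Let $B\ge3600$. As in \cite{KB}, we use sinusoidal ridge functions, with $\bX$ uniform on $[-1,1]^p$.

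Let $\mathcal U$ be a maximal subset of $[B/(2\sqrt s),B/\sqrt s]^s\times\{0\}^{p-s}$ with Euclidean distances at least $7$. The unit ball of $\mathbb R^s$ has volume at most $(2\pi e/s)^{s/2}$, so $|\mathcal U|\ge(B/60)^s\ge B^{s/2}$. The inequality $(\sin x/x)^2\le(1+x^2/3)^{-1}$ shows that $|\E\cos(w^T\bX)|\le1/4$ whenever $\|w\|_2\ge7$. This applies to all sums and all nonzero differences of elements of $\mathcal U$. The functions $\sin(u^T\bx)$, $u\in\mathcal U$, thus have squared norms at least $3/8$ and inner products at most $1/4$. Their distances are at least $1/2$.

Put $\eta=1/(B\sqrt s)$ and $a^2=s\log B/(20n)\le sB/n=\eta^{2k}$. Then $\eta u\in\Theta_s$, and $t\mapsto a\sin(t/\eta)$ belongs to $\Hk$. For $k=1$ it also belongs to $\F_1$ if $\varphi_1(t)=\eta\sin(t/\eta)$. By (\ref{fano}), $W\ge a^2/64$, as required.

\paragraph{The maximum over $m$: linear links.} Fix $m\le s$, and let $\bX$ be uniform on $\{\pm1\}^p$. Put $b=\lfloor p/m\rfloor$ and $L=\log(eb)$, so that $H(m)\le2mL$. In each of $m$ disjoint groups of $b$ coordinates, choose one coordinate and one sign uniformly and independently. This defines a random $v\in\{0,\pm1\}^p$.

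For any possible value $v'$, the variable $S=v^Tv'$ is a sum of $m$ independent terms with Laplace transform $1+(\cosh\lambda-1)/b\le e^{2\lambda^2/L}$. To check this bound, use $\cosh\lambda-1\le\lambda^2e^{|\lambda|}/2$ for $|\lambda|\le L/2$, and bound the transform by $e^{|\lambda|}$ otherwise. Therefore
\begin{equation}\label{subg}
\mathbb P(S\ge m/2)\le e^{-mL/32},\qquad\E\exp\big(LS^2/(16m)\big)\le\sqrt2.
\end{equation}
By the first bound, there are at least $e^{mL/32}$ values of $v$ with pairwise inner products below $m/2$. Take the link $f(t)=\varphi_1(t)=t$ and the indices $av/\sqrt m\in\Theta_s$, with $a^2=\min(a_m^2,1/m)/640$. Then (\ref{fano}) gives $W\ge c\min(a_m^2,1/m)$. In view of (\ref{same}), this settles $\F_M$ and all $k\ge1$. It also settles $m=1$ for $k<1$.

\paragraph{The maximum over $m$: rough links.} Let $k<1$ and $m\ge2$, with the same $\bX$ and $v$. We use an even link, which makes the direction hard to detect. Set $\alpha=\cos(m^{-1/2})$, $\beta=\tan^2(m^{-1/2})\in[1/m,2/m]$ and
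$$F_v(\bx)=\cos(v^T\bx/\sqrt m)-\alpha^m.$$
Using the index $v/m$, we see that $\gamma F_v\in\Hk\circ\Theta_s$ for $0\le\gamma\le m^{-k/2}/2$. From $\E\cos(w^T\bX)=\prod_j\cos w_j$ we get
$$\langle F_v,F_{v'}\rangle=\alpha^{2m}\Big[\frac12\prod_j(1+\beta v_jv'_j)+\frac12\prod_j(1-\beta v_jv'_j)-1\Big]\le\cosh(\beta S)-1\le\frac{4S^2}{m^2}.$$
The same identity gives $\|F_v\|^2\ge\alpha^{2m}\binom m2\beta^2\ge1/16$.

Let $\gamma=\min(a_m,m^{-k/2})/16$, let $a\in[\gamma,a_m/16]$, and put $\mu_v=aF_v$. For independent $v$ and $v'$, the variable $z=\langle\mu_v,\mu_{v'}\rangle$ satisfies $2nz_+\le LS^2/(16m)$. By (\ref{lr}) and (\ref{subg}),
$$\E_0\big\|\E_v[\Lambda_{\mu_v}\mu_v]\big\|^2=\E[z(1+z)^n]\le n^{-1}\E e^{2nz_+}\le2/n.$$
Let $\bar r$ be an estimate whose expected regret is at most $\mathcal E$ under $\mathbf P_0$ and under every $\mathbf P_{\mu_v}$. Then $\E_0\|\bar r\|^2\le\mathcal E$. Comparing with $\gamma F_v$ and using the Cauchy--Schwarz inequality,
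$$\mathcal E\ge\frac{a^2-(a-\gamma)^2}{16}-2\E_v\E_{\mu_v}\langle\bar r,\mu_v\rangle\ge\frac{a\gamma}{16}-2\sqrt{2\mathcal E/n}.$$
Thus $\mathcal E+1/n\ge ca\gamma$. Recall that $V\ge W\ge c/n$. The choice $a=a_m/16$ gives $V\ge ca_m\min(a_m,m^{-k/2})$. With $a=\gamma$, all the laws are correctly specified, and we get $W\ge c\min(a_m^2,m^{-k})$.

\paragraph{The link term for $k<1/3$.} Let $d=\lceil(240n^2)^{1/(2-k)}\rceil\ge2n$. Independently for $j=1,\dots,d$, let $(w_j,\mu_j)=(1/n,0)$ with probability $n/d$. Otherwise let $w_j=1/d$ and let $\mu_j$ be a uniform sign. The total $\bar w=\sum_jw_j$ satisfies $\bar w\ge1$ and $\E\bar w\le2$. Let $\bX=(j/d,0,\dots,0)$ with probability $w_j/\bar w$, and let $r=\mu_j$ at this point.

With $\gamma=d^{-k}/2$, the values $\gamma\mu_j$ extend to a link in $\Hk$ by McShane's formula and truncation. The corresponding predictor $F$ satisfies
$$\E\,\bar w\,(R(0)-R(F))=(1-n/d)(2\gamma-\gamma^2)\ge d^{-k}/4.$$

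Let an estimate with values in $[-1,1]$ have worst-case expected regret $\mathcal E$. Draw a Poisson number of observations, with mean $2n\bar w$. Let $\bar r$ be the estimate computed from the first $n$ of them, or zero if there are fewer. The latter event has conditional probability at most $e^{-n/4}$, so
$$\E\,\bar w\,(R(\bar r)-R(F))\le2(\mathcal E+e^{-n/4}).$$

Given the parameters, the numbers of labels $\pm1$ at the $d$ points are independent Poisson variables with means $nw_j(1\pm\mu_j)$. The posterior law of $(w_j,\mu_j)$ thus depends only on the pair $O_j$ of counts at point $j$. Minimizing a quadratic function at each point, we find
$$\E\,\bar w\,(R(\bar r)-R(0))\ge-\sum_{j=1}^d\sum_o\frac{\big(\E[w_j\mu_j\mathbf 1_{O_j=o}]\big)^2}{\E[w_j\mathbf 1_{O_j=o}]}.$$
The numerator vanishes unless $o=(l,0)$ or $o=(0,l)$ with $l\ge1$. It is then at most $(\lambda^l/(2d\,l!))^2$, where $\lambda=2n/d\le1$. The event $w_j=1/n$ alone contributes $e^{-2}/(d\,l!)$ to the denominator. So the double sum is at most
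$$\frac{e^2}2(e^{\lambda^2}-1)\le30(n/d)^2\le d^{-k}/8.$$
Altogether, $2(\mathcal E+e^{-n/4})\ge d^{-k}/8$. Since $V\ge c/n$, we conclude that $V\ge cn^{-2k/(2-k)}$.\hfill$\blacksquare$

\subsection{Some technical lemmas}\label{tech}
Below, a random approximation $\tilde g$ of $g$ takes finitely many values, and its error is $\sup_\bx(\tE(g-\tilde g)^2(\bx))^{1/2}$.

\begin{lem}\label{approx}
Let $D,m\ge1$ be integers. The functions of $\Hk\circ\Theta_s$ have random approximations, bounded by $8$ and with error at most $c(D^{-k}+m^{-k/2})$, in an algebraic class of degree $\lceil k\rceil$ and size at most $c(D+\log|\Theta_{s,m}|+H(s)\mathbf 1_{k>1})$. The same holds for $\F_M\circ\Theta_s$, with $k=1$ and error at most $c(D^{-3/2}\mathbf 1_{M>D}+m^{-1/2})$.
\end{lem}
\begin{pf}
Let $\tilde\theta$ be given by Lemma \ref{maurey}. For $f\in\Hk$, let $z(\bx)$ be a point of $D^{-1}\mathbb Z\cap[-1,1]$ nearest to $\tilde\theta^T\bx$, and set
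$$\tilde g(\bx)=\sum_{l=0}^{\lceil k\rceil-1}\frac{f^{(l)}(z(\bx))}{l!}\big(\theta^T\bx-z(\bx)\big)^l.$$
Then $|\tilde g|\le e^2<8$ and $|g-\tilde g|(\bx)\le2|\theta^T\bx-z(\bx)|^k$, which gives the error bound. Fix $\tilde\theta$ and, if $k>1$, a set of $s$ coordinates supporting $\theta$. Then $\tilde g$ is a polynomial of degree at most $\lceil k\rceil$ in the $\lceil k\rceil(2D+1)$ numbers $f^{(l)}(j/D)$ and, if $k>1$, in these $s$ coordinates. This gives the size bound.

Let $f\in\F_M$. As $f$ is $\ell$-Lipschitz, $f(\tilde\theta^T\bx)$ has error at most $\ell m^{-1/2}$, and it is linear in the coefficients. This suffices if $M\le D$. Otherwise, let $J$ be the least power of two with $J\ge D$. Keep $\beta_1,\dots,\beta_J$ as parameters. Discard the $\beta_j$ with $j>2J^2$, at a uniform cost of at most $J^{-2}$.

For $0\le l\le\log_2J$, the vector $(2^lJ\beta_j)_{2^lJ<j\le2^{l+1}J}$ has $\ell_1$-norm at most one. Round it by Lemma \ref{maurey} with $2^{-l}J$ draws, independently of the other blocks and of $\tilde\theta$. The resulting link $\tilde f$ is bounded by $3$, and its variance at each point is at most $\sum_l2^{-l}J^{-3}$. The logarithm of the number of outcomes is at most $3\sum_l2^{-l}J\log(e4^l)\le cJ$. Take $\tilde g(\bx)=\tilde f(\tilde\theta^T\bx)$.
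\end{pf}

The next lemma relies on the fact that the directions of a polynomial image have covering numbers free of the ambient dimension. Bounds of this kind are known (see Zhang and Kileel \cite{ZK}), and we include a short argument.

\begin{lem}\label{chain}
Let $1\le D\le n$ and $b_0\ge1$. Put $D_i=2^iD$, and let $J$ be the last $i$ with $D_i\le n$. Suppose that, for $0\le i\le J$, the functions of $\G$ have random approximations $g_i$, bounded by $8$ and with error at most $\eta_i$, in an algebraic class of degree at most $b_0$ and size at most $b_0D_i$. If $\sum_i\eta_i\sqrt{D_i/n}\le b_0D/n$, then $\comp(\G)\le cD$.
\end{lem}
\begin{pf}
Fix $\bx_1,\dots,\bx_n$, $w$ and $T$ as in (iii). Given an algebraic class of size $D'$, let $\mathcal V$ be the set of nonzero vectors $(\tau_lw_lQ(\bx_l))_{l\le n}$, with $Q$ in the class and $\tau\in T$, normalized to unit length. We first show that
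\begin{equation}\label{width}
\E\sup_{u\in\mathcal V}|\varepsilon^Tu|\le c\sqrt{D'+\log|T|}.
\end{equation}
Fix $\tau$ and one polynomial family, and take $L$ of the corresponding points of $\mathcal V$ at mutual distance at least $\eta\le1$. Suppose that $y=v^{-1}\log L\ge1$. A uniform random hyperplane through the origin separates two of these points with probability at least $\eta/\pi$. So there exist $\lceil7\eta^{-1}\log L\rceil$ hyperplanes that separate all pairs. Normalization does not affect signs, and Lemma \ref{warren} gives $e^y\le64edy/\eta$. Hence $y\le2\log(64ed/\eta)$, a bound that also holds if $y<1$. The $\eta$-entropy of $\mathcal V$ is therefore at most $\log|T|+cD'\log(e/\eta)$, and Dudley's entropy bound gives (\ref{width}).

Now take $\tilde g=g_0$. Conditions (i) and (ii) hold with $cD$ in place of $D$. For (iii), write $g-g_0=\sum_{i=1}^J(g_i-g_{i-1})+(g-g_J)$. The $i$-th increment lies in an algebraic class of size at most $cD_i$, and
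$$\tE\Big(\sum_lw_l^2(g_i-g_{i-1})^2(\bx_l)\Big)^{1/2}\le\sqrt n(\eta_i+\eta_{i-1}).$$
The last term contributes at most $n\eta_J\le\eta_J\sqrt{2nD_J}$. By (\ref{width}), the left side of (iii) is at most
$$c\sum_i\eta_i\sqrt{n(D_i+\log|T|)}\le c\sqrt{D(D+\log|T|)}\le cD+\log|T|.$$
\end{pf}

\begin{lem}\label{contr}
Let $\F$ be the set of $b_0$-Lipschitz functions from $[-1,1]$ to $[-1,1]$. If $m\le p$ and $mH(m)\ge n$, then $\comp(\F\circ\Theta_p)\le cH(m)$.
\end{lem}
\begin{pf}
Let $D=H(m)$, so that $n/m\le D$ and $n\le D^2$. Take a $1/D$-net $\F'\subset\F$ for the supremum norm, with $\log|\F'|\le cD$. Set $\tilde g(\bx)=\bar f(\tilde\theta^T\bx)$, where $\bar f\in\F'$ is nearest to $f$ and $\tilde\theta\in\Theta_{p,m}$ comes from Lemma \ref{maurey}. Conditions (i) and (ii) hold with $cD$ in place of $D$. In (iii), the difference $f-\bar f$ contributes at most $n/D\le D$.

Fix $\bar f\in\F'$, $\theta_0\in\Theta_{p,m}$ and $\tau\in T$. Let $y_i(\theta)=b_0w_i(\theta-\theta_0)^T\bx_i$ and
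$$Z=\sup_{\theta\in\Theta_p}\Big\{\sum_i\varepsilon_i\tau_iw_i\big(\bar f(\theta^T\bx_i)-\bar f(\theta_0^T\bx_i)\big)-\frac12\|y(\theta)\|_2^2\Big\}.$$
We use the contraction principle in the form established in the proof of Theorem 4.12 of \cite{LT}: if $G$ is convex and increasing, $\chi$ is $1$-Lipschitz with $\chi(0)=0$, and $(t_1,t_2)$ ranges over a bounded set, then $\E G(\sup(t_1+\varepsilon_1\chi(t_2)))\le\E G(\sup(t_1+\varepsilon_1t_2))$. Applied to one coordinate at a time, it gives
$$\E e^Z\le\E\exp\sup_{\theta\in\Theta_p}\big\{\varepsilon^Ty(\theta)-\|y(\theta)\|_2^2/2\big\}.$$
Since $y$ is affine, rounding $\theta$ shows that this supremum exceeds the maximum over $\Theta_{p,m}$ by at most $b_0^2n/(2m)$. Each term of that maximum has exponential moment at most one. Thus $\E e^Z\le|\Theta_{p,m}|e^{b_0^2n/(2m)}$.

Finally, when $\theta_0=\tilde\theta$, the subtracted quadratic term has $\tE$-mean at most $b_0^2n/(2m)$. Taking the maximum of $Z$ over $(\bar f,\theta_0,\tau)$, we bound the left side of (iii) by
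$$D+\log\big(|\F'|\,|\Theta_{p,m}|^2\,|T|\big)+b_0^2n/m\le cD+\log|T|.$$
\end{pf}

\section{Annex: The correction step}\label{s5}
\subsection{Description of the lists}
Let $g$ be a function with values in $[-1,1]$, let $A_1,\dots,A_d$ be a partition of $[-1,1]^p$, and let $K\le\min(d,n/8)$ be a positive integer. Denote by $N_l$ the number of design points of part 3 that fall in $A_l$. Cut part 4 into $8K$ blocks of size $b=\lfloor n/(8K)\rfloor$, with empirical means $P_j$. Set
$$\tau=\frac12\sqrt{\frac K{\min(d,n)}},\qquad Z_j=\sum_{l=1}^d\frac{\tau n}{1+N_l}\,P_j[(Y-g)\mathbf 1_{A_l}]\;\mathbf 1_{A_l}.$$
For each set $S$ of $K$ blocks, let $g_S$ be the function $g+\frac1{2K}\sum_{j\in S}Z_j$, truncated to $[-1,1]$.

For a power of two $K\le n/8$, the list $\mathcal L_{s,K}$ consists of all the $g_S$ obtained with $g=\hat g$ and the following partitions. Take $\theta_0\in\Theta_{s,n^4}$ and a power of two $d\in\,]K,2n^2]$, and pull back the $d$ equal intervals of $[-1,1]$ by $\bx\mapsto\theta_0^T\bx$. By Lemma \ref{maurey},
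\begin{equation}\label{list}
\log|\mathcal L_{s,K}|\le c(K+s\log(epn)).
\end{equation}

\subsection{Analysis}
\begin{lem}\label{corr}
Fix $g$, the partition and $K$. Let $\Delta$ be constant on each cell, with $|\Delta|\le\Omega\Gamma_d$ for some $\Omega>0$, where $\Gamma_d$ is defined in (\ref{Gamma}). With probability at least $1-2e^{-K}$, there is a set $S$ such that
$$R(g_S)\le R(g)-2\langle r-g,\Delta\rangle+c(1+\Omega)^2K/n.$$
\end{lem}
\begin{pf}
Let $\pi_l=\mathbb P(\bX\in A_l)$, and ignore the cells with $\pi_l=0$. Put $\lambda_l=\tau n\pi_l/(1+N_l)$. Call a cell light if $\lambda_l\le1$, and heavy otherwise. Let $Q=\sum_{\rm light}\lambda_l^2$ and $\Pi=\sum_{\rm heavy}\pi_l$.

\paragraph{Control of the counts.} Let $y=n\pi_l$ and $\Psi_l=\min(\lambda_l^2,1)+(y/16)\mathbf 1_{\lambda_l>1}$. The binomial bound $\E(1+N_l)^{-2}\le\min(1,2/y^2)$ gives $\E\lambda_l^2\le2\tau^2\min(1,y)$. A cell can be heavy only if $y>1/\tau$ and $N_l<y/2$, and the latter event has probability at most $e^{-y/8}$. Since $e^{-y/16}\le c/y^2$,
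$$\E e^{\Psi_l}\le1+2\E\lambda_l^2+e^{1-y/16}\mathbf 1_{y>1/\tau}\le1+c\tau^2\min(1,y).$$
Multinomial counts are negatively associated \cite{JP}. In particular, the expectation of a product of nonnegative nonincreasing functions of distinct counts is at most the product of the expectations. As $\Psi_l$ is nonincreasing in $N_l$, we obtain $\log\E\exp\sum_l\Psi_l\le c\tau^2\min(d,n)\le cK$. So, with probability at least $1-e^{-K}$,
\begin{equation}\label{QPi}
Q+n\Pi\le cK.
\end{equation}
We now condition on part 3 and assume (\ref{QPi}).

\paragraph{Choice of the blocks.} Let $\nu=r-g$, and let $\nu_l$ be its conditional mean on $A_l$. Let $Z'_j$ be $Z_j$ set to zero on the heavy cells. Its expectation is $z=\sum_{\rm light}\lambda_l\nu_l\mathbf 1_{A_l}$, and
$$G:=\langle z,\nu\rangle=\sum_{\rm light}\pi_l\lambda_l\nu_l^2\ge\|z\|^2.$$
Put $\zeta_j=Z'_j-z$. Since $\E[(Y-g)^2|\bX]\le5$, we have for every fixed $u\in L_2$
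$$\E\|\zeta_j\|^2\le5Q/b,\qquad\E\langle\zeta_j,u\rangle^2\le5\|u\|^2/b,\qquad\E\langle\zeta_j,\nu\rangle^2\le5G/b.$$
Examine the blocks in order, and let $U$ be the sum of the $\zeta_j$ accepted so far. Accept block $j$ if
$$\|\zeta_j\|^2\le30Q/b,\qquad\langle\zeta_j,U\rangle^2\le30\|U\|^2/b,\qquad\langle\zeta_j,\nu\rangle^2\le30G/b.$$
By Markov's inequality, each block is accepted with conditional probability at least $1/2$. By the Azuma--Hoeffding inequality, at least $K$ of the $8K$ blocks are accepted with probability at least $1-e^{-K}$. Let $S$ consist of the first $K$ accepted blocks. This set depends on the unknown law, which is harmless because all sets are listed.

If $w$ is the largest value of $\|U\|$ during these $K$ acceptances, then $w^2\le30KQ/b+2Kw\sqrt{30/b}$. As $b\ge n/(16K)$, inequality (\ref{QPi}) gives $w^2/K^2\le cK/n$. The function $h=\frac1{2K}\sum_{j\in S}Z'_j$ thus satisfies
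\begin{align*}
R(g+h)-R(g)&=-2\langle\nu,h\rangle+\|h\|^2\\
&\le-G+\sqrt{30G/b}+\frac G2+\frac{w^2}{2K^2}\le-\frac G4+\frac{cK}n.
\end{align*}
Truncation does not increase the risk, and $g_S$ agrees with the truncation of $g+h$ on the light cells. The heavy cells cost at most $4\Pi$. Hence $R(g_S)\le R(g)-G/4+cK/n$.

\paragraph{Comparison with $\Delta$.} Let $\gamma=\Omega\Gamma_d\le\Omega$. Then
$$2\langle\nu,\Delta\rangle\le\frac G4+4\gamma^2\sum_l\frac{\pi_l}{\lambda_l}+4\gamma\Pi\le\frac G4+4\gamma^2\,\frac{d+n}{\tau n}+\frac{c\,\Omega K}n.$$
By the definitions of $\Gamma_d$ and $\tau$, the middle term is at most $16\Omega^2K/n$. Adding the last two bounds proves the lemma.
\end{pf}

\end{document}
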